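\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\ACC}{\mathsf{ACC}^0}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\red}{\leq_{\mathrm{cd}}}
\newcommand{\eqcd}{=_{\mathrm{cd}}}
\newcommand{\Sc}{\Sigma_{\mathrm{call}}}
\newcommand{\Si}{\Sigma_{\mathrm{int}}}
\newcommand{\Sr}{\Sigma_{\mathrm{ret}}}
\newcommand{\WM}{\Sigma^\triangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\SM}{\mathcal{L}}
\newcommand{\Rn}{\mathcal{R}}

\title{A Short Proof of the $\AC$ Classification\\ of Visibly Pushdown Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

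\begin{document}
\maketitle

\begin{abstract}
G\"oller and Grosshans gave an algorithm that places every visibly pushdown
language (VPL) in one of three cases: it is in $\AC$, it is $\ACC(m)$-hard for
some $m\geq2$, or it is constant-depth equivalent to a finite disjoint union of
so-called intermediate VPLs. In the last case the algorithm also finds a
concrete intermediate VPL $\SM_{k,l}$ that reduces to the language. We give a
short proof of this theorem and of its corollary for visibly counter languages.

The proof takes well-matched words apart by one induction, on the number of
syntactic classes among their prime factors. This reduces a VPL to finitely many
regular languages and languages of loops, each of which reduces back to it. We
need no theory of Ext-algebras, no Green's relations, no bound on the nesting
depth and no logical definition of the matching relation.
\end{abstract}

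\section{Introduction}

Our subject is the recognition of formal languages by circuits of constant
depth. For regular languages the answer is classical. Barrington, Compton,
Straubing and Th\'erien~\cite{BCST92} proved that such a language is in $\AC$
exactly when the words of no fixed length represent all elements of a
non-trivial group in its syntactic monoid. This condition, called
quasi-aperiodicity, is decidable.

Visibly pushdown languages (VPLs) are accepted by pushdown automata in which the
input letter dictates whether to push or to pop~\cite{Meh80,AM04}. They share
the closure properties under Boolean operations and the $\mathsf{NC}^1$ upper
bound of the regular languages~\cite{AM04,Dym88}. Which of them lie in $\AC$ is
open, already for the languages
\[
\SM_{k,l}=L\bigl(S\to\eps\mid ac^{k-1}Sb_1\mid ac^{l-1}Sb_2\bigr)
\qquad(k,l\geq1,\ k\neq l).
\]
G\"oller and Grosshans~\cite{GG26} isolated a class of \emph{intermediate} VPLs,
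containing the $\SM_{k,l}$, and proved that this class is the only obstacle to
deciding the question (Theorem~\ref{thm:main} below).

\medskip\noindent{\bf Related work.}
Krebs, Lange and Ludwig~\cite{KLL15} settled the case of visibly counter
languages, and Ludwig~\cite{Lud19} began the study of general VPLs. The only
proof of Theorem~\ref{thm:main} that we know is the one in~\cite{GG26}. It
first develops the Ext-algebras of Czarnetzki, Krebs and Lange~\cite{CKL18}. It
then bounds the nesting depth of accepted words, defines an approximate matching
relation in first-order logic, and evaluates words with the help of this
relation. The intermediate case needs a second evaluation procedure, and the
reduction from $\SM_{k,l}$ uses Green's relations.

We keep several ideas from~\cite{GG26}: the notions of (weak)
length-synchronicity and quasi-counterfreeness, the two lower bounds of
Section~\ref{sec:lower} (the second goes back to~\cite{BCST92,Lud19}), padded
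evaluation languages, the recoding of loops as one-turn languages, and the use
of Parikh's theorem for decidability. We prove everything that we need about
them. Our induction removes one syntactic class at a time, in the way that
states or nonterminals are eliminated in~\cite{MY60,Gru71}.
Lemma~\ref{lem:K} uses the classical resynchronization of rational relations
with bounded length difference~\cite{Eil74,FS93}.

\medskip\noindent{\bf Our contribution.}
We give a much shorter proof of Theorem~\ref{thm:main}. Call the syntactic class
of a well-matched word its \emph{type}, and call a nest of calls and returns that
leaves a type unchanged a \emph{loop}. The savings come from three observations.
\begin{enumerate}
\item Let $w$ be a word whose first and last letters match. Then $w$ is a loop
wrapped around an innermost such factor of the same type (or around a letter),
and strictly inside that factor this type is used up. Induction on the number of
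types therefore gives the upper bound, for the first and the third case of the
theorem at once (Proposition~\ref{prop:loops}).
\item If the two sides of all loops at a type have proportional lengths, then
writing one side above the other gives a regular language
(Lemma~\ref{lem:K}). Every auxiliary language in the proof reduces to the given
one. So we may test each of them separately for modular counting, and no
algebraic property has to be passed from one language to another.
\item To reduce $\SM_{k,l}$ to the given language it is enough that an oracle
compares the \emph{lengths} of two encoded words, since it can be asked about all
their prefixes (Proposition~\ref{prop:kl}).
\end{enumerate}
Apart from standard facts on automata and semilinear sets, the proof uses only
the upper bound of~\cite{BCST92} for regular languages. The paper~\cite{GG26}
has results beyond its main theorem, such as definability in $\mathsf{FO}[+]$ in
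the first case, which we do not reprove.

\medskip\noindent{\bf Organization.}
Section~\ref{sec:prelim} fixes notation and states the theorem.
Sections~\ref{sec:types} and~\ref{sec:loops} introduce types and loops.
Section~\ref{sec:proof} proves the theorem, except for the decidability of three
tests, which is shown in Section~\ref{sec:eff}. Section~\ref{sec:concl}
concludes.

\section{Preliminaries}\label{sec:prelim}

A \emph{visibly pushdown alphabet} $\Sigma$ is a finite alphabet partitioned into
\emph{calls} $\Sc$, \emph{internal letters} $\Si$ and \emph{returns} $\Sr$. The
\emph{height} $\Delta(w)$ of a word is its number of calls minus its number of
returns. A word is \emph{well-matched} if it has height $0$ and no prefix of
negative height. These words form the set $\WM$. A \emph{prime} is an internal
letter or a word $awb$ with $a\in\Sc$, $w\in\WM$ and $b\in\Sr$. A \emph{context}
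is a pair $\sigma=(u,v)$ with $uv\in\WM$. We put $\sigma w=uwv$ and
$(u,v)\circ(u',v')=(uu',v'v)$. The following facts are immediate from the
definitions.
\begin{itemize}
\item[(W1)] If $w\in\WM$, then $uwv\in\WM$ if and only if $uv\in\WM$.
\item[(W2)] A well-matched word is a product of primes in exactly one way, and
every occurrence of a prime in the word lies within one factor of this product.
\item[(W3)] Every context is a composition of contexts $(a,b)\in\Sc\times\Sr$
and $(x,y)\in\WM\times\WM$.
\end{itemize}

A \emph{deterministic visibly pushdown automaton} (DVPA) has a finite state set
$Q$ and a finite stack alphabet $\Gamma$, and starts with a bottom symbol on its
stack. Its move depends on the state, the input letter and the top stack symbol.
It pushes one symbol on a call, pops one on a return, and leaves the stack
unchanged on an internal letter. It accepts the well-matched words that lead to a
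final state. The accepted languages are the \emph{VPLs}. Nondeterministic
automata of this kind can be determinized effectively~\cite{AM04}. We regard a
regular language as a VPL all of whose letters are internal.

\subsection{Complexity}

Circuits are non-uniform and consist of NOT gates and of AND and OR gates of
unbounded fan-in. The class $\AC$ is given by circuits of constant depth and
polynomial size. For $\ACC(m)$ one also allows gates for
$\MOD_m=\{x\in\{0,1\}^*\mid m\text{ divides }|x|_1\}$, where $|x|_1$ counts the
ones in $x$. For $m\geq2$ we have $\MOD_m\notin\AC$~\cite{FSS84,Smo87}.

We write $K\red L$ if $K$ has circuits of constant depth and polynomial size with
oracle gates for $L$ such that no path joins two oracle gates. This is
constant-depth truth-table reducibility~\cite{CSV84}. It is transitive, and
$K\eqcd L$ means that it holds in both directions. A query whose length depends
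on the input is asked once for each possible length. The \emph{disjoint union}
$\biguplus_i L_i$ of $L_1,\dots,L_n$ is $\bigcup_i\$^iL_i$ for a new letter $\$$.

If $\MOD_m\red L$, then substituting this reduction for the $\MOD_m$ gates gives
every language in $\ACC(m)$ circuits of constant depth and polynomial size with
oracle gates for $L$. We then call $L$ \emph{$\ACC(m)$-hard}. Here, and only here,
oracle gates may be nested. This is also the hardness that the proof
in~\cite{GG26} establishes.

\begin{thm}[\cite{BCST92}]\label{thm:bcst}
Let $K\subseteq\Sigma^*$ be regular with syntactic morphism $\eta$. If none of the
sets $\eta(\Sigma^k)$ contains a non-trivial group, then $K\in\AC$.
\end{thm}

\subsection{Main result}

The next three definitions are those of~\cite{GG26}.

\begin{defi}
Let $\Rn$ be a set of contexts, and let $(u,v)$ and $(u',v')$ range over its
members with $\Delta(u),\Delta(u')>0$. The set $\Rn$ is \emph{length-synchronous}
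if always $|u|/|v|=|u'|/|v'|$. It is \emph{weakly length-synchronous} if $u=u'$
forces $|v|=|v'|$ and $v=v'$ forces $|u|=|u'|$.
\end{defi}

For a VPL $L$ and contexts $\sigma,\tau$, write $\sigma\equiv_L\tau$ if
$(\chi\circ\sigma)w\in L\Leftrightarrow(\chi\circ\tau)w\in L$ for all contexts
$\chi$ and all $w\in\WM$.

\begin{defi}
A \emph{counter} of $L$ is a pair of contexts $\sigma,\tau$ in the same set
$\Sigma^k\times\Sigma^l$ such that $\tau\equiv_L\sigma^2$ and
$\sigma^n\not\equiv_L\sigma^{n+1}$ for all $n\in\N$. A VPL without a counter is
\emph{quasi-counterfree}.
\end{defi}

\begin{defi}
A context-free grammar $G$ with start symbol $S$ is \emph{vertically visibly
pushdown} if it has the production $S\to\eps$ and each other production is
$T\to uT'v$ with $uv\in\WM$, $u\in(\Si^*\Sc\Si^*)^+$ and $v\in(\Si^*\Sr\Si^*)^+$.
Put $\Rn(G)=\{(u,v)\mid S\Rightarrow^*uSv\}$. A VPL is \emph{intermediate} if it
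is quasi-counterfree and is generated by such a grammar for which $\Rn(G)$ is
weakly length-synchronous but not length-synchronous.
\end{defi}

In the languages $\SM_{k,l}$, the letter $a$ is a call, $c$ is internal, and
$b_1,b_2$ are returns.

\begin{thm}[G\"oller and Grosshans~\cite{GG26}]\label{thm:main}
Some algorithm, on input a DVPA accepting a language $L$, gives one of the
following answers, and its answer is correct:
\begin{itemize}
\item $L\in\AC$;
\item a number $m\geq2$ with $\MOD_m\red L$, so that $L$ is $\ACC(m)$-hard and
not in $\AC$;
\item vertically visibly pushdown grammars $G_1,\dots,G_n$, $n\geq1$, that
generate intermediate VPLs and satisfy $L\eqcd\biguplus_iL(G_i)$, together with
distinct $k,l\geq1$ such that $\SM_{k,l}\red L$.
\end{itemize}
\end{thm}

\subsection{Corollary for visibly counter languages}

A \emph{visibly counter automaton} with threshold $\theta$ is a finite automaton
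with transition functions $\delta_0,\dots,\delta_\theta$. After a prefix of height
$h$ it applies $\delta_{\min(h,\theta)}$, and it accepts the well-matched words
that lead to a final state. A DVPA can simulate it by keeping $\min(h,\theta)$ on
top of the stack.

\begin{cor}[\cite{KLL15,GG26}]\label{cor:vca}
On the language of a visibly counter automaton the algorithm gives one of the
first two answers. In particular, it decides membership in $\AC$.
\end{cor}

\section{Language-theoretic and algebraic foundations}\label{sec:types}

Fix a VPL $L\subseteq\WM$. Two well-matched words $w,w'$ have the same
\emph{type} if $\sigma w\in L\Leftrightarrow\sigma w'\in L$ for all contexts
$\sigma$. This is the syntactic congruence of~\cite{AKMV05}. Let $R$ be the monoid
of types and $\varphi(w)$ the type of $w$. For $r\in R$ put
$L_r=\varphi^{-1}(r)$, fix a word $w_r\in L_r$, and let
$\Lambda_r=\{|w|\mid w\in L_r\}$.

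A context $\sigma$ induces the map $\psi(\sigma)\colon R\to R$,
$\varphi(w)\mapsto\varphi(\sigma w)$. By definition, $\sigma\equiv_L\tau$ if and
only if $\psi(\sigma)=\psi(\tau)$.

A type $r$ is \emph{useful} if $\sigma w_r\in L$ for some context $\sigma$. By
(W1), the well-matched factors of a word of useful type have useful types. At
most one type is not useful, and every $\psi(\sigma)$ fixes it.

\begin{lem}\label{lem:finite}
The set $R$ is finite. From a DVPA for $L$ one can compute the words $w_r$, the
type of any given well-matched word, the useful types, and a finite set $C$ of
contexts that induces all the maps $\psi(\sigma)$.
\end{lem}

\begin{proof}
On a well-matched word $w$ the automaton restores its stack and sees only the top
symbol of it. So the behaviour of $w$ is a map $Q\times\Gamma\to Q$. This map
determines whether $w\in L$, and the behaviours of $ww'$ and $awb$ can be computed
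from those of $w,w'$ and from $a,b$. Starting with $\eps$ and the internal letters
and closing under these two operations, we find all behaviours and a word for
each. By (W3) contexts act on the behaviours, and a second closure computation
finds a finite set $C$ of contexts with all possible actions. Two well-matched
words have the same type if and only if no context in $C$ distinguishes them, and
$r$ is useful if and only if $\sigma w_r\in L$ for some $\sigma\in C$. Words with
the same behaviour have the same type, so all claims follow.
\end{proof}

\begin{lem}\label{lem:type}
If $r$ is useful, then $L_r\red L$.
\end{lem}

\begin{proof}
Call $z\in\Sigma^*$ \emph{plausible} if $uzv\in L$ for some $(u,v)\in C$.
Plausible words have height $0$, and well-matched words of useful type are
plausible. We claim that a word $w\in\Sigma^*$ is in $L_r$ if and only if
\begin{itemize}
\item[(i)] $uwv\in L\Leftrightarrow uw_rv\in L$ for all $(u,v)\in C$, and
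\item[(ii)] $w$ has no prefix $zb$ with $z$ plausible and $b\in\Sr$.
\end{itemize}
Both conditions are tested by one round of queries to $L$, and both hold for
$w\in L_r$. Assume that they hold. Since $r$ is useful, (i) shows that $w$ is a
factor of a word in $L$ and that $\Delta(w)=0$. If $w$ were not well-matched, its
shortest prefix of negative height would be $zb$ with $z\in\WM$ and $b\in\Sr$. As
a well-matched factor of a word in $L$, the word $z$ would be plausible,
contradicting (ii). So $w\in\WM$, and (i) gives $\varphi(w)=r$.
\end{proof}

\begin{lem}\label{lem:regular}
A quasi-counterfree regular language is in $\AC$.
\end{lem}

\begin{proof}
Otherwise, by Theorem~\ref{thm:bcst}, some $\eta(\Sigma^k)$ contains a group with
an element $g$ other than its identity. Choose $u,u'\in\Sigma^k$ with $\eta(u)=g$
and $\eta(u')=g^2$. No two consecutive powers of $g$ are equal, so $(u,\eps)$ and
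$(u',\eps)$ form a counter.
\end{proof}

\section{Loops and weak length-synchronicity}\label{sec:loops}

\begin{defi}
A \emph{step} is a context $(ax,yb)$ with $a\in\Sc$, $b\in\Sr$ and $x,y\in\WM$. A
\emph{loop at $r\in R$} is a composition $\sigma$ of zero or more steps such that
$\psi(\sigma)(r)=r$. Let $U_r$ be the set of loops at $r$, and let
$M_r=\{u\#v\mid(u,v)\in U_r\}$ for a new letter $\#$.
\end{defi}

The set $U_r$ is closed under composition. Each side of a loop $(u,v)$ determines
its own factorization into halves of steps, since the calls that open the steps
are the calls left unmatched in $u$, and symmetrically for $v$. The number of
steps is $\Delta(u)$, so $\Delta(u)>0$ except for the \emph{trivial} loop
$(\eps,\eps)$.

Let $B=\max_{s\in R}|w_s|$, and define the finite sets
\[
X=\{ax\mid a\in\Sc,\ x\in\WM,\ |x|\leq B\},\qquad
Y=\{yb\mid b\in\Sr,\ y\in\WM,\ |y|\leq B\}.
\]
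In a word of $X^*$, the factors from $X$ begin exactly at those calls that do not
begin a prime of length at most $B$. An $\AC$ circuit can cut any word in front of
these calls and check that all pieces lie in $X$. So it can recognize $X^*$ and
find the factorization. The same holds symmetrically for $Y^*$.

\begin{lem}\label{lem:short}
Let $r$ be useful and $U_r$ weakly length-synchronous. Then
\[
U_r=\{(u,v)\in X^*\times Y^*\mid uw_rv\in L_r\},
\]
and $M_r\red L$.
\end{lem}

\begin{proof}
Let $(ax,yb)$ be a step of a loop at $r$. Replacing this occurrence of $x$ by
$w_{\varphi(x)}$ gives a loop at $r$ with the same right side. Hence
$|x|=|w_{\varphi(x)}|\leq B$, and likewise $|y|\leq B$. This proves one inclusion.
Conversely, let $(u,v)\in X^*\times Y^*$ and $uw_rv\in L_r$. Then $\Delta(uv)=0$,
so $u$ and $v$ have equally many factors. Pairing them from the outside in shows
that $(u,v)$ is a composition of steps, hence a loop at $r$. The equality gives
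$M_r\red L_r$, and Lemma~\ref{lem:type} applies.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The following proposition is proved in Section~\ref{sec:eff}.

\begin{prop}\label{prop:eff}
Given a DVPA for a language $L$ and a type $r$, one can
\begin{enumerate}
\item compute $\Lambda_r$ as an ultimately periodic set;
\item decide whether $U_r$ is weakly length-synchronous;
\item decide whether $U_r$ is length-synchronous, and if so compute integers
$\alpha,\beta\geq1$ with $\alpha|u|=\beta|v|$ for all $(u,v)\in U_r$;
\item decide whether $L$ has a counter.
\end{enumerate}
\end{prop}

Once a counter, or a pair of loops violating length-synchronicity, is known to
exist, exhaustive search finds one.

\subsection{Proof outline for Theorem~\ref{thm:main}}\label{sec:outline}

The algorithm computes the data of Lemma~\ref{lem:finite} and proceeds as follows.

\begin{enumerate}
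\item If $U_r$ is not weakly length-synchronous for some useful $r$, it outputs
$m=2$ (Proposition~\ref{prop:count}).

\item Otherwise $M_r\red L$ for all useful $r$, by Lemma~\ref{lem:short}. Let $Z$
be the set of useful types $r$ for which $U_r$ is not length-synchronous. The
algorithm builds DVPAs for the following languages, all of which reduce to $L$:
\begin{itemize}
\item a regular language $H_r$ for each useful $r$ (Lemma~\ref{lem:H});
\item a regular language $K_r\eqcd M_r$ for each useful $r\notin Z$
(Lemma~\ref{lem:K});
\item a language $L(G_r)\eqcd M_r$ for each $r\in Z$, where $G_r$ is vertically
visibly pushdown and $\Rn(G_r)$ is weakly length-synchronous but not
length-synchronous (Lemma~\ref{lem:G}).
\end{itemize}
If one of them has a counter, then Proposition~\ref{prop:mod}, applied to that
language, yields an $m$ with $\MOD_m\red L$. The algorithm outputs this $m$.

\item Otherwise all $H_r$ and $K_r$ are in $\AC$ by Lemma~\ref{lem:regular}, and
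all $L(G_r)$ are intermediate by definition. Proposition~\ref{prop:loops} now gives
$L\red\biguplus_{r\text{ useful}}M_r$, and $M_r\in\AC$ for all useful $r\notin Z$.
If $Z=\emptyset$, the algorithm outputs $L\in\AC$.

\item If $Z\neq\emptyset$, then
\[
L\ \red\ \biguplus_{r\text{ useful}}M_r\ \red\ \biguplus_{r\in Z}L(G_r)\ \red\ L .
\]
The algorithm outputs the grammars $G_r$ for $r\in Z$, and the numbers $k,l$ that
Proposition~\ref{prop:kl} provides for one $r\in Z$.
\end{enumerate}
It remains to prove the statements quoted here.

\subsection{Lower bounds}\label{sec:lower}

\begin{prop}\label{prop:count}
If $r$ is useful and $U_r$ is not weakly length-synchronous, then $\MOD_m\red L$
for all $m\geq2$.
\end{prop}

\begin{proof}
By symmetry, assume that $(u_0,v)$ and $(u_1,v)$ are non-trivial loops at $r$ with
$|u_0|\neq|u_1|$. A product of $N$ words from $\{u_0,u_1\}$ forms a loop at $r$
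with $v^N$, and it forms no context with any other power of $v$. Define a morphism
$h$ by $h(0)=u_0^{|u_1|}$ and $h(1)=u_1^{|u_0|}$. These two words have the same
length. The numbers $N_j=(n-j)|u_1|+j|u_0|$, $0\leq j\leq n$, are distinct, so for
$x\in\{0,1\}^n$ we have
\[
|x|_1=j\quad\Longleftrightarrow\quad h(x)\,w_r\,v^{N_j}\in L_r .
\]
Take the disjunction over all $j$ divisible by $m$ and apply Lemma~\ref{lem:type}.
\end{proof}

\begin{prop}\label{prop:mod}
From a counter of a VPL $L$ one can compute an $m\geq2$ with $\MOD_m\red L$.
\end{prop}

\begin{proof}
Let $\sigma_0,\sigma_1$ be the counter, with $\psi(\sigma_0)=f$ and
$\psi(\sigma_1)=f^2$. Since $f^n\neq f^{n+1}$ for all $n$, the map $f$ has a cycle
of some length $m\geq2$. The types on this cycle are useful, because $f$ does not
fix them. Let $s$ be one of them. For $x\in\{0,1\}^n$ the word
$(\sigma_{x_1}\circ\dots\circ\sigma_{x_n})w_s$ has type $f^{n+|x|_1}(s)$, which
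equals $f^n(s)$ exactly when $m$ divides $|x|_1$. The contexts $\sigma_0$ and
$\sigma_1$ have the same lengths on each side, so every letter of this word
depends on at most one bit of $x$. Apply Lemma~\ref{lem:type} to the $m$ types on
the cycle.
\end{proof}

\subsection{Upper bounds: regular languages and loops}

The first regular language describes products of well-matched words. For $r\in R$
and a padding letter $\square$, let
\[
H_r=\{s_1\square^{n_1-1}\cdots s_j\square^{n_j-1}\mid
j\geq0,\ s_i\in R,\ n_i\in\Lambda_{s_i}\setminus\{0\},\ s_1\cdots s_j=r\}.
\]

\begin{lem}\label{lem:H}
The language $H_r$ is effectively regular. If $r$ is useful, then $H_r\red L$.
\end{lem}

\begin{proof}
A finite automaton can multiply the $s_i$ and check the lengths $n_i$, since the
sets $\Lambda_s$ are ultimately periodic. For the reduction, fix a word of type $s$
and length $n$ for each $s$ and each $n\in\Lambda_s$. The circuit cuts its input
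in front of every letter from $R$, checks that each piece is $s\square^{n-1}$ with
$n\in\Lambda_s$, and overwrites the piece with the fixed word. It then tests
membership in $L_r$ by Lemma~\ref{lem:type}.
\end{proof}

The next proposition is the core of the proof. It assumes nothing about
synchronicity.

\begin{prop}\label{prop:loops}
If $H_r\in\AC$ for all useful $r$, then $L\red\biguplus_{r\text{ useful}}M_r$.
\end{prop}

\begin{proof}
Define languages $T_d$ and $F_d$ by $T_0=\emptyset$ and
\begin{align*}
F_d&=\{w\in T_d^*\mid\varphi(w)\text{ is useful}\},\\
T_{d+1}&=\{\sigma w\mid w\in\Si\cup\Sc F_d\Sr,\ \varphi(w)\text{ is useful},\
\sigma\in U_{\varphi(w)}\}.
\end{align*}
Every word in $T_d$ is a prime of useful type.

\medskip\noindent\emph{Claim.} If a word of useful type has primes of at most $d$
different types among its factors, then it is in $F_d$.

\smallskip
For $d=0$ the word is empty. For the step from $d$ to $d+1$ it suffices, by (W2),
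to show that a prime $z$ satisfying the hypothesis for $d+1$ is in $T_{d+1}$. Let
$r=\varphi(z)$, and let $w$ be a shortest prime of type $r$ that occurs in $z$.
Repeated use of (W2) gives $z=\sigma w$ for a composition $\sigma$ of steps, and
$\sigma$ is a loop at $r$. If $w$ is an internal letter, we are done. Otherwise
$w=aw'b$, and no prime of type $r$ occurs in $w'$. So $w'\in F_d$ by induction, and
$z\in T_{d+1}$. This proves the claim.

\medskip
Hence $L$ is the union of the sets $F_{|R|}\cap L_r$ with $w_r\in L$. The circuit
for $L$ first asks whether $u\#v\in M_r$, for all useful $r$ and all pairs $u,v$ of
possibly empty factors of its input. It asks no further queries. For
$d=0,\dots,|R|$ in turn, it then decides for every factor $z$ of the input and
every useful $r$ whether $z\in T_d\cap L_r$ and whether $z\in F_d\cap L_r$.
\begin{itemize}
\item We have $z\in T_{d+1}\cap L_r$ if and only if $z=uwv$ with $u\#v\in M_r$,
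where $w$ is an internal letter of type $r$, or $w=aw'b$ with $a\in\Sc$,
$b\in\Sr$, $w'\in F_d\cap L_s$ and $\varphi(aw_sb)=r$ for some useful $s$. This is
a disjunction of polynomially many conjunctions of known bits.
\item Mark the intervals of $z$ that carry a word of $T_d$. These words are primes.
So by (W2), $z\in T_d^*$ if and only if the maximal marked intervals partition the
positions of $z$. If they do, overwrite each of them by $s\square^{n-1}$, where $s$
is its type and $n$ its length. Then $z\in F_d\cap L_r$ if and only if the result
is in $H_r$.
\end{itemize}
Each of the constantly many rounds has constant depth and polynomial size.
\end{proof}

The second regular language describes length-synchronous loops.

\begin{lem}\label{lem:K}
If $U_r$ is length-synchronous for a useful $r$, then one can compute a regular
language $K_r$ with $K_r\eqcd M_r$.
\end{lem}

\begin{proof}
Take $\alpha,\beta\geq1$ with $\alpha|u|=\beta|v|$ for all $(u,v)\in U_r$. Encode
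such a loop as a word with two tracks. The first track is $u$ with every letter
repeated $\alpha$ times, and the second is the reversal of $v$ with every letter
repeated $\beta$ times. Let $K_r\subseteq(\Sigma\times\Sigma)^*$ be the set of these
encodings. Encoding and decoding only copy and compare letters at fixed positions,
so $K_r\eqcd M_r$.

Consider the finite graph on $R$ with an edge from $\varphi(pw_tq)$ to $t$,
labelled by the step $(p,q)$, for all $p\in X$, $q\in Y$ and $t\in R$. Keep only
the strongly connected component of $r$. Length-synchronous sets are weakly
length-synchronous, so by Lemma~\ref{lem:short} the closed paths at $r$ spell
exactly the loops at $r$.

An automaton for $K_r$ guesses such a path and keeps one buffer for each track.
When a buffer is empty, it may follow an edge $(p,q)$ and append the encodings of
$p$ and $q$ to the two buffers. When neither is empty, it compares the next input
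letter with their first letters and removes these. It accepts at $r$ with empty
buffers. If the path so far spells $(u,v)$, then the buffer lengths differ by
$\alpha|u|-\beta|v|$. Fewer than $|R|$ further edges close the path, which makes
this difference $0$. So the difference is at most $|R|(\alpha+\beta)(B+1)$ in
absolute value. The buffers are therefore bounded, and the automaton is finite.
\end{proof}

\subsection{The intermediate case}

In this subsection $r$ is useful, and $U_r$ is weakly length-synchronous but not
length-synchronous.

\begin{lem}\label{lem:G}
One can compute a vertically visibly pushdown grammar $G_r$ and a DVPA for $L(G_r)$
such that $L(G_r)\eqcd M_r$ and $\Rn(G_r)$ is weakly length-synchronous but not
length-synchronous.
\end{lem}

\begin{proof}
Take a new call $\langle p\rangle$ for each $p\in X$, a new return
$\langle q\rangle$ for each $q\in Y$, and one internal letter $c$. Put
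$\hat p=\langle p\rangle c^{|p|-1}$ and $\hat q=c^{|q|-1}\langle q\rangle$, and
extend this code factor by factor to $X^*$ and $Y^*$. It is injective and preserves
length and height. The grammar $G_r$ has the nonterminals $R$, the start symbol
$r$, and the productions
\[
r\to\eps\qquad\text{and}\qquad
\varphi(pw_tq)\to\hat p\,t\,\hat q\quad(p\in X,\ q\in Y,\ t\in R).
\]
It is vertically visibly pushdown. A nondeterministic visibly pushdown automaton
follows a derivation by pushing $q$ when it reads $\hat p$ and checking $\hat q$
when it pops $q$. Determinization gives the DVPA.

By Lemma~\ref{lem:short} we have $\Rn(G_r)=\{(\hat u,\hat v)\mid(u,v)\in U_r\}$. So
$\Rn(G_r)$ has the same synchronicity properties as $U_r$, and
$L(G_r)=\{\hat u\hat v\mid(u,v)\in U_r\}$. Since $X^*$ and $Y^*$ can be recognized
and factorized in $\AC$, a circuit can turn $u\#v$ into $\hat u\hat v$, rejecting
if $(u,v)\notin X^*\times Y^*$. Conversely, the calls and returns of a word
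$\hat u\hat v$ name the factors of $u$ and $v$, and they stand at the ends of the
blocks that these factors occupy. So a circuit can recognize such words and recover
$u\#v$. Hence $L(G_r)\eqcd M_r$.
\end{proof}

\begin{prop}\label{prop:kl}
One can compute distinct $k,l\geq1$ with $\SM_{k,l}\red L$.
\end{prop}

\begin{proof}
Find non-trivial loops $(u_1,v_1)$ and $(u_2,v_2)$ at $r$ with different length
ratios. After passing to powers we have $|v_1|=|v_2|$, so $k=|u_1|$ and $l=|u_2|$
are distinct. For $x=x_1\cdots x_n\in\{1,2\}^*$ put $u_x=u_{x_1}\cdots u_{x_n}$ and
$v_x=v_{x_n}\cdots v_{x_1}$. Write $x\approx y$ if $(u_x,v_y)\in U_r$.

We always have $x\approx x$. Therefore $x\approx y$ implies $|v_x|=|v_y|$ by weak
length-synchronicity, that is, $|x|=|y|$. It follows that $x=y$ if and only if
\begin{itemize}
\item[$(*)$] $x\approx y$, and for every non-empty prefix $x'$ of $x$ there is a
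prefix $y'$ of $y$ that has the same last letter as $x'$ and satisfies
$x'\approx y'$.
\end{itemize}

The circuit for $\SM_{k,l}$ checks that its input is a sequence of blocks
$ac^{k-1}$ and $ac^{l-1}$ followed by a word $b_{y_j}\cdots b_{y_1}$. Reading the
two kinds of blocks as $1$ and $2$ gives a word $x$, and the input is in
$\SM_{k,l}$ exactly when $x=y_1\cdots y_j$. Let $y=y_1\cdots y_j$. The circuit
obtains $u_x$ by overwriting each block with the word $u_1$ or $u_2$ of the same
length. It obtains $v_y$ by replacing each $b_i$ with $v_i$, using $|v_1|=|v_2|$.
The words $u_{x'}$ are the prefixes of $u_x$ that end at a block boundary, and the
words $v_{y'}$ are the suffixes of $v_y$ whose length is a multiple of $|v_1|$. So
one round of queries to $M_r$ decides $(*)$, and $M_r\red L$ by
Lemma~\ref{lem:short}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:vca}}

Let $L$ be accepted by a visibly counter automaton with threshold $\theta$, and let
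$U_r$ be weakly length-synchronous. We show that $U_r$ is length-synchronous, so
that $Z=\emptyset$ in Section~\ref{sec:outline}.

Let $(u_1,v_1)$ and $(u_2,v_2)$ be non-trivial loops at $r$. Passing to powers does
not change their length ratios. So we may assume that
$\Delta(u_1)=\Delta(u_2)\geq\theta$ and that $u_1$ and $u_2$ act idempotently on
the states under $\delta_\theta$. The words $u_1^3u_2$ and $u_1^2u_2^2$ have the
same height, and after their first factor $u_1$ the automaton applies only
$\delta_\theta$. They are therefore interchangeable in every well-matched word.
Hence $(u_1^3u_2,\,v_2^2v_1^2)$ is a loop at $r$. Comparing it with the loops
$(u_1^2u_2^2,\,v_2^2v_1^2)$ and $(u_1^3u_2,\,v_2v_1^3)$ gives $|u_1|=|u_2|$ and
$|v_1|=|v_2|$. So the two ratios agree.\qed

\section{Proof of Proposition~\ref{prop:eff}}\label{sec:eff}

A subset of $\N^d$ is \emph{semilinear} if it is a finite union of sets
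$\vec x_0+\N\vec x_1+\dots+\N\vec x_j$. By Parikh's theorem~\cite{Par66}, the
vectors of letter counts of the words in a context-free language form a semilinear
set that can be computed from a grammar. Emptiness of the intersection of two
semilinear sets is decidable~\cite{GS66}. A semilinear set lies on a given line
through the origin if and only if all the vectors $\vec x_i$ describing it do.

Suppose that each edge of a finite directed multigraph is labelled by a semilinear
subset of $\N^2$. A \emph{weight} of a path is a sum of one vector from each of its
labels. The weights of all paths between two given vertices form a computable
semilinear set. To see this, replace each label by a regular language over two
letters with these letter counts, and apply Parikh's theorem. Below, $a$ ranges
over calls, $b,b'$ over returns, and $s,s_1,s_2,t,t_1,t_2$ over types.

\paragraph{Lengths.}
Take a nonterminal $S_t$ for each type, with the productions
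$S_{\varphi(\eps)}\to\eps$, $S_{\varphi(c)}\to c$ for $c\in\Si$,
$S_{st}\to S_sS_t$ and $S_{\varphi(aw_tb)}\to aS_tb$. Then $S_r$ generates $L_r$.
So $\Lambda_r$ is a computable semilinear subset of $\N$, that is, an ultimately
periodic set.

\paragraph{Weak length-synchronicity.}
On the vertex set $R\times R$, draw an edge
\[
\text{from }\bigl(\varphi(aw_sw_{t_1}w_{s_1}b),\ \varphi(aw_sw_{t_2}w_{s_2}b')\bigr)
\text{ to }(t_1,t_2)\text{ with label }(1,1)+\Lambda_{s_1}\times\Lambda_{s_2}.
\]
An edge stands for two steps with the same left half. The left side of a loop
determines the left halves of its steps. So the weights of the closed paths at
$(r,r)$ are exactly the pairs $(|v|,|v'|)$ such that $(u,v),(u,v')\in U_r$ for some
$u$. We test whether they all lie on the diagonal, and then do the same with the
two sides exchanged.

\paragraph{Length-synchronicity.}
On the vertex set $R$, draw an edge from $\varphi(aw_{s_1}w_tw_{s_2}b)$ to $t$ with
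label $(1,1)+\Lambda_{s_1}\times\Lambda_{s_2}$. The weights of the closed paths at
$r$ are the pairs $(|u|,|v|)$ with $(u,v)\in U_r$. If $(0,0)$ is the only weight,
take $\alpha=\beta=1$. Otherwise pick a non-zero weight $(\beta,\alpha)$ and test
whether all weights $(i,j)$ satisfy $\alpha i=\beta j$.

\paragraph{Counters.}
On the set of maps $f\colon R\to R$, draw an edge from $f$ to $\psi(a,b)\circ f$
with label $\{(1,1)\}$, and an edge from $f$ to $\psi(w_s,w_t)\circ f$ with label
$\Lambda_s\times\Lambda_t$. By (W3), the weights of the paths from the identity to
$f$ form the set $W_f=\{(|u|,|v|)\mid\psi(u,v)=f\}$. A counter exists if and only if
$W_f\cap W_{f^2}\neq\emptyset$ for some $f$ that has a cycle of length at least $2$.

\medskip
This proves Proposition~\ref{prop:eff} and completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Conclusion}\label{sec:concl}

The classification of G\"oller and Grosshans follows from one decomposition of
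well-matched words into products and loops. Products and length-synchronous loops
are described by regular languages, whose membership in $\AC$ is understood. The
other loops either allow counting or give the intermediate VPLs. Our argument says
nothing new about the complexity of the intermediate VPLs themselves. In
particular, it leaves open whether $\SM_{1,2}$ is in $\AC$, and also the conjecture
of~\cite{GG26} that the answer is the same for all intermediate VPLs.

\end{document}
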